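\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\wfa}{\mathrm{WF}^{\mathrm{ha}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Wave front sets, discs and extension]{Wave front sets, analytic discs and extension of $CR$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$CR$-hypoellipticity, wave front set, wedge extension, analytic disc, locally integrable structure}

\begin{document}
\begin{abstract}
We prove the conjecture of Nacinovich and Porten that, at any point $p_0$ of a smooth generic submanifold of $\C^n$, the $\cC^\infty$ and the hypo-analytic wave front sets of the germs of $CR$ distributions have the same union. A nonzero characteristic covector lies in this union exactly when it is nonnegative on the boundary velocities of all sufficiently small attached analytic discs through $p_0$. Minimality is not assumed, and the result holds for every locally integrable structure. As an application, all $CR$ germs extend holomorphically in a given direction, or to a full neighborhood, if and only if small attached discs fill a wedge with that direction, or a full neighborhood.
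\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a smooth manifold, $p_0\in M$, and $Z=(Z_1,\dots,Z_n)$ a system of smooth complex functions on $M$ with linearly independent differentials. The complex vector fields that annihilate $Z$ form a \emph{locally integrable structure}. A \emph{solution} is a distribution annihilated by all of them. In the main case $Z$ is an embedding. Then $M$ is a generic submanifold of $\C^n$ and the solutions are its $CR$ distributions. Every locally embeddable $CR$ manifold is locally of this form.

Let $H_{p_0}M$ consist of the real parts of the values at $p_0$ of these vector fields, and set $\cN=T_{p_0}M/H_{p_0}M$. Its dual $\cN^*$ is the space of characteristic covectors at $p_0$. For a germ $u$ of solution, $\wf(u)$ and $\wfa(u)$ will denote the \emph{fibers over $p_0$} of its $\cC^\infty$ and hypo-analytic wave front sets. Both lie in $\cN^*\setminus\{0\}$.

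Let $\Delta$ be the unit disc and $\T$ its boundary. A \emph{disc attached to} an open set $U\subset M$ is a smooth map $A:\T\to U$ such that $Z\circ A$ has a holomorphic extension $\tilde A$ to $\Delta$. If $A(1)=p_0$, its \emph{velocity} $\dot A\in\cN$ is the class of $\partial_\theta A(e^{i\theta})|_{\theta=0}$. For an open neighborhood $U$ of $p_0$, let $C_U\subset\cN$ be the convex cone generated by the velocities of the discs attached to $U$, and set
\[
C_U^*=\{\xi\in\cN^*\mid \xi\cdot v\ge0\ \ \forall v\in C_U\}.
\]
Our main result is the following.

\begin{thm}\label{main}
For $\xi\in\cN^*\setminus\{0\}$ the following are equivalent:
\begin{enumerate}
\item $\xi\in\wf(u)$ for some germ $u$ of solution at $p_0$;
\item $\xi\in\wfa(u)$ for some germ $u$ of solution at $p_0$;
\item $\xi\in C_U^*$ for some neighborhood $U$ of $p_0$.
\end{enumerate}
Moreover, for every $U$ and every integer $\ell\ge1$ there is a single solution $u$ of class $\cC^\ell$ near $p_0$ with $C_U^*\setminus\{0\}\subset\wf(u)\cap\wfa(u)$.
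\end{thm}

In particular these covectors form, together with $0$, a convex cone.

Suppose that $M\subset\C^n$ is generic. Multiplication by $i$ identifies $\cN$ with $\C^n/T_{p_0}M$. Let $\rho$ be an $\cN$-valued defining function of $M$ whose differential at $p_0$ is the quotient map. A \emph{wedge with direction} $v\in\cN$ is a set $B\cap\rho^{-1}(\Gamma)$, where $B$ is an open neighborhood of $p_0$ in $\C^n$ and $\Gamma$ is an open convex cone containing $v$. For $v=0$ this is a full neighborhood of $p_0$.

\begin{thm}\label{wedge}
Let $M\subset\C^n$ be generic and $v\in\cN$. The following are equivalent:
\begin{enumerate}
\item each germ of $CR$ distribution at $p_0$ is the boundary value of a holomorphic function of polynomial growth on some wedge with direction $v$;
\item $\wf(u)\subset\{\xi\mid\xi\cdot v>0\}$ for each such germ $u$;
\item $v$ is an interior point of $C_U$ for every neighborhood $U$ of $p_0$;
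\item for every neighborhood $U$ of $p_0$, the sets $\tilde A(\Delta)$, with $A$ attached to $U$, cover a wedge with direction $v$.
\end{enumerate}
\end{thm}

For arbitrary locally integrable structures we obtain:

\begin{cor}\label{cor}
Fix $\ell\ge1$. The following are equivalent:
\begin{enumerate}
\item every germ of solution at $p_0$ is a holomorphic function of $Z$;
\item every germ of solution of class $\cC^\ell$ at $p_0$ is smooth;
\item $C_U=\cN$ for every neighborhood $U$ of $p_0$.
\end{enumerate}
\end{cor}

The closest earlier work is that of Nacinovich and Porten \cite{NP}. Their main theorem says that $CR$-hypoellipticity is equivalent to the holomorphic extension property. This is the case $v=0$ of (1)$\Leftrightarrow$(2) in Theorem \ref{wedge}. They conjectured (1)$\Leftrightarrow$(2) of Theorem \ref{main} for $CR$ manifolds. As a partial result, they related the local $CR$ orbit to the linear subspaces contained in $\wf(u)\cup\{0\}$. They also pointed out two open questions: to characterize the extension property geometrically, and to describe the wedges of extension. Conditions (3) and (4) of Theorem \ref{wedge} answer both in terms of discs. These conditions involve all discs that are small in the uniform norm, so they are not a test on a finite jet of $M$.

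It is classical that attached discs produce extension and bound the wave front sets (see \cite{Tu,Tr,BRT}). By \cite{Tu,BR}, extension to \emph{some} wedge is equivalent to minimality. The interior of the Levi cone consists of directions of extension \cite{BP}, and for real-analytic tube structures the analytic singular directions were determined in \cite{BT2}. What is new here is the converse in general: a covector that is not excluded by a disc carries a $\cC^\infty$ singularity.

In \cite{NP} singular solutions come from functions of polynomial growth on the envelope of holomorphy of a wedge. We also use polynomial growth, but work with plurisubharmonic envelopes. Poletsky's theorem \cite{P} relates these to discs. The Ohsawa--Takegoshi theorem \cite{OT}, used as in Demailly's approximation theorem \cite{D}, relates them to holomorphic functions.

The paper is organized as follows. In \S\ref{s2} we fix coordinates and list the results that we quote. In \S\ref{s3} we solve Bishop's equation for discs that are only uniformly small, and recover the classical bound on the wave front sets. Theorem \ref{main} is proved in \S\ref{s4}, and Theorem \ref{wedge} and Corollary \ref{cor} in \S\ref{s5}. Examples are given in \S\ref{s6}.

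\section{Solutions and their wave front sets}\label{s2}
Let $d=\dim\cN$. We assume $d\ge1$, since otherwise the structure is elliptic and all the statements are immediate. After an affine change of $Z$ there are \emph{normal coordinates} $q=(x,z,s)\in\R^d\times\C^m\times\R^k$, centered at $p_0$, in which
\[
Z=(w,z),\qquad w=x+ih(x,z,s),\qquad h(0)=0,\quad dh(0)=0,
\]
with $h$ smooth and $\R^d$-valued (see \cite[Ch.~I]{T}). The $CR$ case is $k=0$. We put $c=(z,s)$, write $w=x+iy$ also for the points of $\C^d$, and identify $\cN$ and $\cN^*$ with $\R^d$ by means of $dx$. For a complex vector $W$ we set $W^2=\sum W_j^2$. The submanifold $X=\{\im z=0,\ s=0\}$ is maximally real.

We shall use the following known results.

\smallskip
\noindent\textbf{(A)} (\cite{BT1}, \cite[Ch.~II]{T}.) Let $M_1,\dots,M_n$ be the vector fields tangent to the fibers of $(\im z,s)$ with $M_jZ_l=\delta_{jl}$. Near $0$, every solution has the form $u=(\sum M_j^2)^rg$, where $g$ is a uniform limit of polynomials in $Z$. In particular $\wf(u)\subset\wf(g)$ and $\wfa(u)\subset\wfa(g)$.

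\smallskip
\noindent\textbf{(B)} (\cite{BCT}, \cite[Ch.~V]{BCH}.) The relation $\xi\notin\wfa(u)$ means that, near $0$, the trace $u|_X$ is a finite sum of boundary values of holomorphic functions of polynomial growth on wedges $Z(X)+i\Gamma_j$. Here the $\Gamma_j\subset\R^n$ are truncated open convex cones on which $(\xi,0)$ is negative. This notion does not depend on $X$ and is invariant under biholomorphic changes of $Z$. It implies that $u|_X$ is microlocally smooth at $0$ in the direction $(\xi,0)$. Also, $\wfa(u)=\emptyset$ if and only if $u$ is a holomorphic function of $Z$ near $0$.

A sufficient condition for $\xi\notin\wfa(u)$ is the following. For $\kappa$ large, and a cutoff $\chi$ on $X$ with small support and equal to $1$ near $0$, the transform
\begin{equation}\label{fbi}
\int_X\exp\big(i\eta\cdot(Z'-Z)-\kappa(\eta^2)^{1/2}(Z'-Z)^2\big)\chi u\,dZ_1\wedge\dots\wedge dZ_n
\end{equation}
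decays exponentially in $|\eta|$, uniformly for $Z'$ near $0$ in $\C^n$ and $\eta$ in a complex conic neighborhood of $(\xi,0)$.

\smallskip
\noindent\textbf{(C)} (\cite{P}, see also \cite{BS}.) Let $\psi$ be continuous on a domain $\Omega\subset\C^n$. Let $\Psi(a)$ be the infimum of the means of $\psi\circ f$ over $\T$, for $f:\overline\Delta\to\Omega$ holomorphic near $\overline\Delta$ with $f(0)=a$. Then $\Psi$ is plurisubharmonic or identically $-\infty$. We call $\Psi$ the \emph{envelope} of $\psi$.

\smallskip
\noindent\textbf{(D)} (\cite{OT}.) Let $B\subset\C^n$ be a ball, $\varphi$ plurisubharmonic on $B$, and $\varphi(a)>-\infty$. There is a holomorphic $f$ on $B$ with $f(a)=1$ and $\int_B|f|^2e^{-2\varphi}\le Ce^{-2\varphi(a)}$, where $C$ depends only on $B$.

\smallskip
For a continuous solution $u$ put $u^0(x)=u(x,0)$, and let $\wf(u^0)$ be the fiber over $0$ of its wave front set. No nonzero characteristic covector at $0$ is conormal to $\{c=0\}$. We can therefore apply the restriction theorem \cite[Theorem 8.2.4]{H}, first to $X$ and then to $\{c=0\}\subset X$. Together with (B), it gives
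\begin{equation}\label{restr}
\wf(u^0)\subset\wf(u)\cap\wfa(u).
\end{equation}

\section{Attached discs}\label{s3}
The function $\sigma=\frac{i}{2\pi}\frac{1+\zeta}{1-\zeta}$ maps $\Delta$ onto the upper half-plane, and on $\T$ we have $d\sigma=\pi^{-1}|1-\zeta|^{-2}d\theta$. Let $\|\cdot\|$ be the norm of $L^2(d\sigma)$, and let $\cH=(1-\zeta)H^2(\Delta)^d$ be the corresponding Hardy space. For $W\in\cH$ we have $\int W^2d\sigma=0$, whence
\begin{equation}\label{iso}
\|\re W\|=\|\im W\|.
\end{equation}
Let $A$ be a disc attached to a normal chart, with $A(1)=0$. Then $h(A)=O(|1-\zeta|^2)$, and $\partial_\theta x=-\partial_ry$ at $\zeta=1$. Poisson's formula for $y$ gives
\begin{equation}\label{vel}
\dot A=\int h(A)\,d\sigma .
\end{equation}

The discs we construct will oscillate rapidly. Conjugation is unbounded on $L^\infty$, so their $x$-components could leave the chart. We prevent this by a change of coordinates, in the spirit of the local versions of Bochner's tube theorem (cf.\ \cite{K}).

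\begin{lem}\label{pinch}
Let $U$ be a neighborhood of $p_0$. After a biholomorphic change of $Z$, there is a normal chart $V=\{|x|<1,\ |c|<1\}\subset U$ such that:
\begin{enumerate}
\item $h$ extends to $\R^d\times\{|c|<1\}$ with Lipschitz constant at most $\frac12$, and the extension does not depend on $c$ when $|x|\ge1$;
\item the old and the new $Z$ have the same discs attached to $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$ depending only on $d$. After a dilation, $U$ contains $\{|x|\le1,|c|\le1\}$, and $|dh|\le\varepsilon$ there. Put $h_0(x)=h(x,0)$ and $Y(x)=x+ih_0(x)$. Let $\Lambda'$ be the open set of those $w\in\C^d$ for which $(w-Y(x'))^2$ lies in the convex sector $\{\lambda\ne0,\ |\arg\lambda|<\pi/2d\}$ for all unit vectors $x'\in\R^d$. With the normalized measure on the sphere, set
\[
S(w)=\int_{|x'|=1}\big((w-Y(x'))^2\big)^{-d/2}dx'.
\]
This function is holomorphic on $\Lambda'$ and has positive real part.

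Let $\Lambda=\{|x|<1,\ |y-h_0(x)|\le\varepsilon(1-|x|)\}$. For $w\in\Lambda$ we have $|\im(w-Y(x'))|\le2\varepsilon|x-x'|$, so that $(w-Y(x'))^2=(1+O(\varepsilon))|x-x'|^2$. Hence $\Lambda\subset\Lambda'$. Since $\int|x-x'|^{-d}dx'=(1-|x|^2)^{-1}$, we also get
\[
|S|\ge\tfrac12(1-|x|^2)^{-1},\qquad |dS|\le C(1-|x|)^{-2}\qquad\text{on }\Lambda .
\]
Thus, for a small constant $a=a(d)>0$, the function $\gamma=a/S$ satisfies $|\gamma|\le1-|x|$ and $|d\gamma|\le1$ on $\Lambda$.

For $|x|<1$ and $|(\tilde z,\tilde s)|<1$ consider the equation
\[
y=h\big(x,\ \gamma(x+iy)\tilde z,\ \tfrac12(1-|x|^2)\tilde s\big).
\]
Its right side is a contraction of the ball $|y-h_0(x)|\le\varepsilon(1-|x|)$ into itself. The solution $y=\tilde h(x,\tilde z,\tilde s)$ is smooth, vanishes to second order at $0$, and satisfies $|d\tilde h|\le C\varepsilon$. The map
\[
(x,\tilde z,\tilde s)\mapsto\big(x,\ \gamma(x+i\tilde h)\tilde z,\ \tfrac12(1-|x|^2)\tilde s\big)
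\]
has the smooth left inverse given by $\tilde z=z/\gamma(w)$, $\tilde s=2s/(1-|x|^2)$. It therefore defines a chart $V\subset U$, which is normal for $(w,z/\gamma(w))$, with $w=x+i\tilde h$.

Setting $\tilde h=h_0(x/|x|)$ for $|x|\ge1$ gives a continuous extension that satisfies (1). If the $w$-component of a loop in $V$ extends holomorphically, the extension stays in $\Lambda'$, because the sector is convex. As $\gamma$ is holomorphic and zero free on $\Lambda'$, (2) follows.
\end{proof}

We call such a chart \emph{pinched}, and work in one from now on. For all $q,q'\in\R^d\times\{|c|<1\}$ we have
\begin{equation}\label{quad}
|h(q)-h(q')|\le C(|q|+|q'|)\,|q-q'|.
\end{equation}
This follows from $dh(0)=0$ when both points are near $0$, and from the Lipschitz bound otherwise. A \emph{control} is a smooth map $c=(z,s):\T\to\{|c|<1\}$ such that $c(1)=0$ and $z$ extends holomorphically to $\Delta$.

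\begin{lem}\label{bishop}
For every control $c$ there is a unique disc $A_c=(x,c)$ attached to $V$ with $A_c(1)=0$. If $W\in\cH$ and $e=\|\im W-h(\re W,c)\|$, then
\begin{equation}\label{stab}
\Big|\dot A_c-\int h(\re W,c)\,d\sigma\Big|\le Ce\,\big(e+\|\re W\|+\|c\|\big),
\end{equation}
where $C$ depends only on $h$.
\end{lem}

\begin{proof}
Let $T_1$ be the conjugation operator on $\T$, normalized to vanish at $1$. The set
\[
\{x\in W^{1,2}(\T,\R^d)\mid x(1)=0,\ \|x'\|_{L^2(d\theta)}\le\|c'\|_{L^2(d\theta)}\}
\]
is convex and compact in the uniform topology. The map $x\mapsto-T_1h(x,c)$ sends it continuously into itself. Schauder's theorem gives a fixed point $x$. The function $w=x+ih(x,c)$ extends holomorphically and is H\"older continuous of exponent $\frac12$ on $\overline\Delta$.

Suppose that $|x(\zeta_0)|\ge1$ for some $\zeta_0\in\T$, and put $D=w-w(\zeta_0)$. By Lemma \ref{pinch}(1), $|\im D|\le\frac12|\re D|$ on $\T$. Hence the scalar function $D^2$ maps $\T$, and thus $\overline\Delta$, into the closed sector $|\arg\lambda|\le2\arctan\frac12<\pi/3$. It does not vanish at $1$, because $x(1)=0$. So it has no zero in $\Delta$, and $(D^2)^{3/2}$ has positive real part. Harnack's inequality yields $|D^2(r\zeta_0)|\ge\mathrm{const}\,(1-r)^{2/3}$. But H\"older continuity yields $|D^2(r\zeta_0)|\le C(1-r)$. This contradiction shows that $|x|<1$ on $\T$.

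Now $(\zeta,w(\zeta))$ is a continuous analytic disc with boundary in the smooth totally real manifold $\{|\zeta|=1,\ |x|<1,\ y=h(x,c(\zeta))\}$. Such discs are smooth up to the boundary \cite{Ch}. This proves existence.

By \eqref{iso},
\[
\|x-\re W\|=\|h(x,c)-\im W\|\le\tfrac12\|x-\re W\|+e .
\]
So $\|x-\re W\|\le2e$. This gives uniqueness and, with \eqref{vel} and \eqref{quad}, the estimate \eqref{stab}.
\end{proof}

\begin{lem}\label{family}
Let $c_b$ be controls depending smoothly on a parameter $b$ near a compact subset of a Euclidean space. For $q$ near $0$ there are discs $A_{q,b}$ attached to $V$, smooth in $(q,b,\zeta)$, with $A_{q,b}(1)=q$ and $A_{0,b}=A_{c_b}$.
\end{lem}

\begin{proof}
For $q=(x_q,c_q)$ we solve $x+T_1h(x,c_b+c_q)=x_q$ in $W^{j,2}(\T)$, $j\ge2$. At a smooth solution the linearization is $\mathcal Lf=f+T_1(Bf)$, where $B$ is a smooth matrix function of norm at most $\frac12$. If $\mathcal Lf=0$, then $f+iBf\in\cH$, and $f=0$ by \eqref{iso}. Moreover
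\[
\|f^{(j)}\|_{L^2(d\theta)}\le2\|(\mathcal Lf)^{(j)}\|_{L^2(d\theta)}+C\|f\|_{W^{j-1,2}},
\]
and the same holds with $\lambda B$, $0\le\lambda\le1$, in place of $B$. So $\mathcal L$ is joined to the identity by semi-Fredholm operators. It has index zero and is therefore invertible.

The implicit function theorem now gives local families of solutions. As in Lemma \ref{bishop}, these solutions are unique and smooth in $\zeta$, so the families agree where they overlap. Applying the theorem at each parameter value, for every $j$, gives joint smoothness.
\end{proof}

The next statement is the classical half of Theorem \ref{main} (cf.\ \cite{Tu,Tr,BRT}). We include the proof because our discs need not be small in any H\"older norm.

\begin{prop}\label{easy}
For every germ $u$ of solution at $p_0$ there is a neighborhood $U$ of $p_0$ with $\wf(u)\cup\wfa(u)\subset C_U^*$.
\end{prop}

\begin{proof}
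By (A) we may assume that $u$ is the uniform limit of polynomials $P_\nu(Z)$ on some $U\Subset V$. Let $A$ be attached to $U$, with $A(1)=0$. By Lemmas \ref{bishop} and \ref{family}, it belongs to a smooth family of discs $A_q$ attached to $U$, with $A_q(1)=q$.

Put $\Pi(q,\theta)=A_q(e^{i\theta})$. The Fourier coefficients of $u\circ\Pi$ in $\theta$ vanish for negative indices. So every covector in the wave front set of $u\circ\Pi$ is nonnegative on $\partial_\theta$. Since $\Pi$ is a submersion at $(0,0)$, that set contains $\Pi^*\xi$ for each $\xi\in\wf(u)$. Hence $\xi\cdot\dot A\ge0$.

Next let $|\xi|=1$ and $\xi\cdot\dot A<0$. For $Z'=0$ and $\eta=\lambda(\xi,0)$, the exponent in \eqref{fbi} has real part $\lambda\phi(Z)$, where $\phi(Z)=\xi\cdot y-\kappa\re Z^2$. For large $\kappa$ we have $\phi(Z(q))\le-|q|^2$ on the support of $\chi$. Take a cutoff $0\le\chi_1\le1$ on $X$, supported where $\chi=1$, with $\chi_1(0)=1$. Deform $Z(q)$ to $\tilde A_q(1-\varepsilon\chi_1(q))$. The $w$-component of $-\tilde A'(1)$ is $i\dot A$, so
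\[
\phi\big(\tilde A_q(1-\varepsilon\chi_1(q))\big)\le-|q|^2+\varepsilon\chi_1(q)\big(\xi\cdot\dot A+C|q|+C\varepsilon\big).
\]
If $\varepsilon$ and the support of $\chi_1$ are small, this is negative on the whole support of $\chi$. The exponent keeps a negative real part for $(Z',\eta/|\eta|)$ near $(0,(\xi,0))$.

By Stokes' theorem, the transform \eqref{fbi} of $P_\nu(Z)$ can be computed on the deformed contour. There the $P_\nu$ are uniformly bounded, by the maximum principle. Letting $\nu\to\infty$, we obtain exponential decay for $u$. By (B), $\xi\notin\wfa(u)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}
Fix $U$ and a pinched chart $V\subset U$. On the ball $\Omega=\{|Z|<\frac12\}\subset\C^n$ define, for $0<t<1$,
\[
\psi_t(Z)=|Z|^2+\min_{|s|\le1/2}\big(|s|^2+t^{-2}|y-h(x,z,s)|^2\big).
\]
Let $\Psi_t$ be the envelope of $\psi_t$. By (C) it is plurisubharmonic, and $0\le\Psi_t\le\psi_t$. We say that $v\in\R^d$ is a \emph{null vector} if
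\[
\liminf_{t\to0}\Psi_t(itv,0)=0 .
\]

The proof rests on an alternative. A null vector gives discs that are attached up to an error $o(t)$ in $L^2$, and we correct them to attached discs with velocity close to $tv$. If no null vector satisfies $\xi\cdot v<0$, we use weights comparable to $\log(1/t)\Psi_t$ in (D). This gives solutions of polynomial size in $1/t$ whose Fourier transforms do not decay rapidly near the direction $\xi$.

\begin{prop}\label{null}
Every null vector $v$ lies in the closure of $C_U$.
\end{prop}

\begin{proof}
Let $0<\delta<1$. There are $t<\delta$, a holomorphic disc $f=(w_f,z_f)$ in $\Omega$ with $f(0)=(itv,0)$, and a smooth map $s_f:\T\to\{|s|\le\frac12\}$ such that
\begin{equation}\label{almost}
\frac1{2\pi}\int_\T\big(|q_f|^2+t^{-2}|y_f-h(q_f)|^2\big)d\theta<\delta^2 .
\end{equation}
Here $w_f=x_f+iy_f$, $c_f=(z_f,s_f)$ and $q_f=(x_f,c_f)$. To find $s_f$, choose a piecewise constant approximate minimizer and smooth it. Extend $s_f$ smoothly to $\overline\Delta$, with $|s_f|\le\frac12$ and $s_f(0)=0$. Then $q_f(0)=0$ and $|q_f|<1$.

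We place many copies of $f$ on an arc by composing with high powers, as in \cite{P,BS}. Let $I\subset\T$ be the arc $0\le\sigma\le1$. Choose a smooth real function $a$ on $\T$ with $a\le-\log|1-\zeta|$ and equality exactly on $I$. Put $g=(1-\zeta)e^{a+iT_1a}$. Then $g(1)=0$, $|g|=1$ on $I$, and $|g|<1$ on $\T\setminus I$. By reflection, $g$ is real-analytic and nonconstant inside $I$. The Riemann--Lebesgue lemma therefore gives
\begin{equation}\label{equi}
\lim_{j\to\infty}\int_IF(g^j)\,d\sigma=\frac1{2\pi}\int_\T F\,d\theta\qquad\text{for all }F\in\cC^0(\T).
\end{equation}

The function $\beta=\pi^{-1}\log(1-1/\sigma)$ lies in the Hardy space of the half-plane and in $L^4(d\sigma)$. Its imaginary part on $\T$ is the characteristic function of $I$. Set
\[
c_j=c_f\circ g^j,\qquad W_j=(w_f-itv)\circ g^j+tv\beta,\qquad b=tv\re\beta .
\]
Then $c_j$ is a control and $W_j\in\cH$. We estimate $E_j=\im W_j-h(\re W_j,c_j)$ as $j\to\infty$. Below, the constants $C$ depend only on $h$ and $v$.

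On $\T\setminus I$, the terms composed with $g^j$ tend to $0$ pointwise and are dominated by a multiple of $|g|\in L^2(d\sigma)$. Hence $E_j\to-h(b,0)$ in $L^2$ and $h(\re W_j,c_j)\to h(b,0)$ in $L^1$ on this set. By \eqref{quad}, both limits have norm at most $Ct^2$.

On $I$ we have $\im W_j=y_f\circ g^j$, and \eqref{quad} gives
\[
|E_j|\le|y_f-h(q_f)|\circ g^j+C|b|\big(|q_f\circ g^j|+|b|\big).
\]
By \eqref{almost} and \eqref{equi}, for large $j$ the first term has $L^2(I)$-norm at most $t\delta$, and $q_f\circ g^j$ has $L^4(I)$-norm at most $\delta^{1/2}$. H\"older's inequality now shows that, for large $j$,
\[
\|E_j\|\le Ct\delta^{1/2},\qquad\|\re W_j\|+\|c_j\|\le C .
\]
Moreover, $\int_I\im W_j\,d\sigma\to y_f(0)=tv$ by \eqref{equi}. So $\int h(\re W_j,c_j)d\sigma$ differs from $tv$ by at most $Ct\delta^{1/2}$ for large $j$. By \eqref{stab},
\[
|t^{-1}\dot A_{c_j}-v|\le C\delta^{1/2}.
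\]
Since $\delta$ was arbitrary, the proposition follows.
\end{proof}

Let $K=\{|q|\le\frac18\}\subset V$. Let $\mathcal E$ be the Banach space of the functions in $\cC^\ell(K)$ that are solutions in the interior of $K$.

\begin{prop}\label{sing}
Let $\xi\ne0$. If $\{u\in\mathcal E\mid\xi\notin\wf(u^0)\}$ is of the second category in $\mathcal E$, then there is a null vector $v$ with $\xi\cdot v<0$.
\end{prop}

\begin{proof}
\emph{Step 1: a uniform estimate.}
Take a sequence of cutoffs on $\R^d$, each equal to $1$ near $0$, with supports shrinking to $0$. Take also a sequence of open convex cones shrinking to the ray of $\xi$. For one cutoff $\chi$ and one cone $\Gamma$, with $\xi\in\Gamma$ and $0\notin\Gamma$, the set of those $u$ for which $\widehat{\chi u^0}$ decays rapidly in $\Gamma$ is of the second category. By the Banach--Steinhaus theorem,
\begin{equation}\label{BS}
|\widehat{\chi u^0}(\eta)|\le C(j)\|u\|_{\mathcal E}(1+|\eta|)^{-j}\qquad(u\in\mathcal E,\ \eta\in\Gamma,\ j\ge0).
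\end{equation}

\emph{Step 2: rescaling.}
We have
\[
0\le\Psi_t(tZ)\le t^2|Z|^2+|y-t^{-1}h(tx,tz,0)|^2,
\]
and the right side tends to $|y|^2$ locally uniformly on $\C^n$. By \cite[Theorem 4.1.9]{H}, along some sequence $t\to0$ the functions $\Psi_t(t\,\cdot)$ converge in $L^1_{\rm loc}$ to a plurisubharmonic $\Phi$, and
\begin{equation}\label{limsup}
0\le\limsup\Psi_t(tZ)\le\Phi(Z)\le|y|^2\qquad\text{for all }Z .
\end{equation}
From now on $t$ runs through this sequence. By Liouville's theorem, $\Phi$ does not depend on $z$.

For a finite set $F\subset\mathbb Q^d$ put $\Phi_F(w)=\max_{a\in F}\Phi(w+a)$. Let $\Phi^\sharp$ be the upper regularization of $\sup_F\Phi_F$. It is plurisubharmonic and invariant under real translations. So it is a convex function of $y$, and $\Phi\le\Phi^\sharp\le|y|^2$. Let $\varrho\ge0$ be a radial mollifier supported in the unit ball of $\C^n$. Then $G=\Phi^\sharp*\varrho$ is a smooth convex function of $y$, and $G\ge\Phi^\sharp$. We claim that
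\begin{equation}\label{claim}
-\nabla G(y)\notin\Gamma\qquad\text{for all }y\in\R^d .
\end{equation}

Assume this for the moment. The closure of $\nabla G(\R^d)$ is convex, because it is the closure of the domain of the Legendre transform of $G$ \cite[Theorems 23.4, 23.5]{R}. It does not meet the open cone $-\Gamma$. Separating the two sets, we find $v$ with $v\cdot\nabla G\le0$ everywhere and $\xi\cdot v<0$. Since $\Phi^\sharp(0)=0$, for $r\ge1$ we get
\[
r\Phi^\sharp(v)\le\Phi^\sharp(rv)\le G(rv)\le G(0).
\]
Thus $\Phi^\sharp(v)=0$, and $v$ is a null vector by \eqref{limsup}. It remains to prove \eqref{claim}.

\emph{Step 3: construction of solutions.}
Suppose that $\omega_0=-\nabla G(y_0)\in\Gamma$. Choose $0<\delta<1$ such that $\Gamma$ contains the ball of radius $4\delta$ about $\omega_0$. Put $G_0=G-G(y_0)$, and take $C_1\ge1$ with
\begin{equation}\label{taylor}
G_0(y)+\omega_0\cdot(y-y_0)+|y-y_0|^2\le C_1|y-y_0|^2\qquad\text{for }|y-y_0|\le1 .
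\end{equation}
Set
\[
r_0=\frac{\delta}{2C_1},\qquad\mu=\frac{\delta r_0}2,\qquad\tau=\frac{\mu}{2(d+2)} .
\]
By monotone convergence we can fix $F$ with $(\Phi_F*\varrho)(iy_0)>G(y_0)-\tau/3$. For small $t$, the function
\[
\varphi_t(Z)=\int\max_{a\in F}\Psi_t\big(Z+t(a,0)+tZ'\big)\varrho(Z')\,dZ'
\]
is nonnegative and plurisubharmonic on $B=\{|Z|<\frac14\}$. The functions $\varphi_t(t\,\cdot)$ converge locally uniformly to $\Phi_F*\varrho\le G$. Since $\Psi_t\le\psi_t$ and $h$ is Lipschitz, there is a constant $C_0$, independent of $t$, such that $\varphi_t\le C_0$ on the $t$-neighborhood of $Z(K)\Subset B$. Put $C_2=C_0+2$.

Let $C_3$ be an upper bound for $|G_0(y)|+\tau+|\omega||y_0|+|y_0|^2$, for $y$ on the segment $[0,y_0]$ and $|\omega-\omega_0|\le\delta$. We now fix $\varepsilon\in(0,1)$, $R$, $\lambda$ and an integer $N$, in this order, so that
\begin{gather*}
2\varepsilon|y_0|\le\delta,\qquad\frac{\delta^2}{8\varepsilon}\ge C_2+C_3+3,\qquad\varepsilon R^2\ge C_2+2C_3+3+\mu,\\
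\lambda\ge\frac{6n}\tau+2n+\ell+d,\qquad N\ge\lambda(C_2+C_3+3).
\end{gather*}
Put $L=\lambda\log(1/t)$. The symbols $O(\cdot)$ below refer to $t\to0$, and their constants may depend on all these choices.

Let $p(w)=w+ih_N(w)$, where $h_N$ is the Taylor polynomial of order $N$ of $h(\cdot,0)$ at $0$. Then $p(tw)/t\to w$ locally uniformly. Apply (D) to the weight $L\varphi_t$ at the point $a_t=(p(ity_0),0)$. Using the mean value inequality on balls of radius $t^2$, we obtain holomorphic functions $f_t$ on $B$ with
\[
f_t(a_t)=1,\qquad|f_t(Z)|\le Ct^{-2n}\exp L\Big(\sup_{|Z'-Z|\le t^2}\varphi_t(Z')-\varphi_t(a_t)\Big).
\]
Set $g_t(w)=f_t(p(tw),0)$ and $u_t=f_t\circ Z|_K\in\mathcal E$. Since $t^{-2n}\le e^{\tau L/3}$, on any fixed compact set we have, for small $t$,
\begin{equation}\label{g}
g_t(iy_0)=1,\qquad|g_t(x+iy)|\le e^{L(G_0(y)+\tau)} .
\end{equation}
By Cauchy's inequalities, the derivatives of $f_t$ up to order $\ell$ are $O(e^{(C_0+1)L})$ on the $(t/4)$-neighborhood of $Z(K)$. For bounded real $x$, the point $p(tx)$ differs from $tx+ih(tx,0)$ by $O(t^{N+1})$. Hence, for small $t$,
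\begin{equation}\label{u}
\|u_t\|_{\mathcal E}\le e^{C_2L},\qquad|g_t(x)-u_t^0(tx)|\le t^Ne^{C_2L}\quad(x\in\R^d,\ |x|\le R).
\end{equation}

\emph{Step 4: $g_t$ has a frequency near $L\omega_0$.}
Let $0\le\chi_R\le1$ be a cutoff equal to $1$ for $|x|\le R$. Writing $w'=x+i(y-y_0)$, set
\[
J(\omega,y)=\int\chi_R(x)\,g_t(x+iy)\,e^{-iL\omega\cdot w'-\varepsilon L(w')^2}dx .
\]
The factor multiplying $\chi_R$ is holomorphic in $x+iy$. By \eqref{g}, its modulus is at most
\begin{equation}\label{mod}
\exp L\big(G_0(y)+\tau+\omega\cdot(y-y_0)+\varepsilon|y-y_0|^2-\varepsilon|x|^2\big).
\end{equation}
Integration by parts shows that $\nabla_yJ$ is the same integral with $-i\nabla\chi_R$ in place of $\chi_R$. So it involves only points with $|x|\ge R$.

If $|\omega-\omega_0|\ge\delta$, move $y$ along $y_0-r(\omega-\omega_0)/|\omega-\omega_0|$, for $0\le r\le r_0$. By \eqref{taylor}, the bound \eqref{mod} is then at most $\exp L(\tau-\delta r/2-\varepsilon|x|^2)$. Since $\varepsilon R^2\ge\mu$, this gives
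\[
J(\omega,y_0)=O(e^{(\tau-\mu)L})\qquad\text{uniformly for }|\omega-\omega_0|\ge\delta .
\]
Next, $J(\omega,y_0)$ is the Fourier transform of $\chi_R(x)g_t(x+iy_0)e^{-\varepsilon L|x|^2}$ at $L\omega$. By Cauchy's inequalities on balls of radius $1/L$, the derivatives of order $j$ of this function are $O(L^je^{\tau L})$. Therefore
\[
J(\omega,y_0)=O\big(e^{\tau L}(1+|\omega|)^{-d-2}\big).
\]
The geometric mean of these two bounds, with weights $\frac1{d+2}$ and $\frac{d+1}{d+2}$, shows that the integral of $|J(\omega,y_0)|$ over $|\omega-\omega_0|\ge\delta$ is $O(e^{-\tau L})$. But Fourier inversion at $x=0$ gives $\int J(\omega,y_0)d\omega=(2\pi/L)^d$. So there is $\omega=\omega_t$ with
\[
|\omega-\omega_0|<\delta,\qquad|J(\omega,y_0)|\ge\mathrm{const}\,L^{-d}.
\]

For this $\omega$, move $y$ from $y_0$ to $0$. By \eqref{mod}, this changes $J$ by $O(e^{(C_3-\varepsilon R^2)L})=O(e^{-L})$. Put $\omega'=\omega-2\varepsilon y_0$ and $k_t(x)=e^{-iL\omega'\cdot x-\varepsilon L|x|^2}$. Then
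\[
J(\omega,0)=e^{L(\varepsilon|y_0|^2-\omega\cdot y_0)}\int\chi_Rg_tk_t\,dx .
\]
Hence, for small $t$,
\begin{equation}\label{lower}
\Big|\int\chi_Rg_tk_t\,dx\Big|\ge e^{-(C_3+1)L}.
\end{equation}

\emph{Step 5: the contradiction.}
Replace $\chi_R(x)g_t(x)$ by $(\chi u_t^0)(tx)$ in \eqref{lower}. By \eqref{g} and \eqref{u}, the error is $O(t^Ne^{C_2L})$ on $|x|\le R$ and $O(e^{(C_2+C_3-\varepsilon R^2)L})$ on $|x|\ge R$. Both are $O(e^{-(C_3+3)L})$. The new integral equals
\[
(4\pi\varepsilon L)^{-d/2}\int\widehat{\chi u_t^0}(\eta)\exp\Big(-\frac{|t\eta-L\omega'|^2}{4\varepsilon L}\Big)d\eta .
\]
Where $|t\eta/L-\omega'|\le\delta$ we have $|t\eta/L-\omega_0|\le3\delta$, so that $\eta\in\Gamma$ and $|\eta|\ge\delta L/t$. By \eqref{BS} and \eqref{u}, this region contributes $O(t^je^{C_2L})$ for every $j$, in particular for $j=N$. The remaining region contributes
\[
O\big(t^{-d}e^{C_2L}e^{-\delta^2L/8\varepsilon}\big)=O(e^{-(C_3+2)L}).
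\]
So the integral in \eqref{lower} is $O(e^{-(C_3+2)L})$, which is impossible for small $t$. This proves \eqref{claim} and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}, each of (1) and (2) implies (3).

Let $\xi\in C_U^*\setminus\{0\}$. By Proposition \ref{null}, $\xi\cdot v\ge0$ for every null vector $v$. By Proposition \ref{sing}, the set of $u\in\mathcal E$ with $\xi\notin\wf(u^0)$ is of the first category. Apply this to a countable dense subset of $C_U^*\setminus\{0\}$. Since wave front sets are closed, Baire's theorem gives $u\in\mathcal E$ with $C_U^*\setminus\{0\}\subset\wf(u^0)$. By \eqref{restr}, this is the last assertion of the theorem. It also shows that (3) implies (1) and (2).
\end{proof}

\section{Wedge extension and the holomorphic extension property}\label{s5}
\begin{proof}[Proof of Theorem \ref{wedge}]
In normal coordinates we may take $\rho=y-h(x,z)$. A change of $\rho$ or of the coordinates only requires shrinking the wedges.

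Suppose that (3) fails for some $U$. Then there is $\xi\in C_U^*\setminus\{0\}$ with $\xi\cdot v\le0$. Theorem \ref{main} gives a $CR$ function $u$ with $\xi\in\wf(u)\cap\wfa(u)$, so (2) fails. The cone of any wedge with direction $v$ contains some $v'$ with $\xi\cdot v'<0$. Near $0$, the wedge then contains $Z(X)+i\Gamma'$ for a thin truncated cone $\Gamma'$ about $(v',0)$. By (B), $u$ does not extend to this wedge, so (1) fails too.

The implication (3)$\Rightarrow$(2) follows from Proposition \ref{easy}.

To prove (4)$\Rightarrow$(1), write $u=(\sum M_j^2)^rg$ as in (A). By the maximum principle, the polynomials that approximate $g$ on a neighborhood $U$ converge uniformly on the wedge covered by the discs attached to $U$. Their limit $\tilde g$ extends $g$. The function $(\sum\partial^2/\partial Z_j^2)^r\tilde g$ has polynomial growth on a smaller wedge, and its boundary value is $u$.

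It remains to prove (3)$\Rightarrow$(4). Take a pinched chart $V\subset U$, and apply (3) to $U'=V\cap\{|c|<\frac12\}$. We find discs $A_1,\dots,A_\nu$ attached to $U'$, with $A_j(1)=0$, such that the $\dot A_j$ span $\R^d$ and $v$ is a combination of them with positive coefficients. Hence there are a closed ball $D$ of radius $2r$ about $v$ and affine functions $a_j$, positive on $D$, with
\[
b=\sum_ja_j(b)\dot A_j\qquad(b\in D).
\]
If $v\ne0$ we take $r<|v|$.

Regard the discs as functions of $\sigma\in\R$. For a large $R$ put
\[
q_{j,b}(\sigma)=A_j\big((\sigma-jR)/a_j(b)\big).
\]
This is an attached disc. By \eqref{vel} its velocity is $a_j(b)\dot A_j$, and it satisfies $|q_{j,b}(\sigma)|\le C(1+|\sigma-jR|)^{-1}$. Let $c_b$ be the sum over $j$ of the $c$-components, and $W_b\in\cH$ the sum of the $w$-components. For large $R$, $c_b$ is a control. Comparing with the largest summand and using \eqref{quad}, we get
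\[
|\im W_b-h(\re W_b,c_b)|=\Big|\sum_jh(q_{j,b})-h\Big(\sum_jq_{j,b}\Big)\Big|\le C\sum_{i\ne j}|q_{i,b}||q_{j,b}| .
\]
As $R\to\infty$, the right side tends to $0$ in $L^1(d\sigma)$ and in $L^2(d\sigma)$, uniformly for $b\in D$. Also $\int\im W_b\,d\sigma=b$. By \eqref{stab} we can fix $R$ so that $|\dot A_{c_b}-b|\le r/2$ on $D$.

Let $A_{q,b}$ be the family of Lemma \ref{family}. In the real coordinates $((x,z),\rho)$ of $\C^n$,
\[
\tilde A_{q,b}(1-\varepsilon)=\Big(q+O(\varepsilon),\ \varepsilon\big(\dot A_{c_b}+O(|q|+\varepsilon)\big)\Big).
\]
Divide the second component by $\varepsilon$. For a small fixed $r'>0$ and all $\varepsilon$ in some interval $(0,\varepsilon_0)$, we obtain a continuous map on $\{|q|\le2r'\}\times D$. It differs from the identity by at most $r'$ in the first component and at most $r$ in the second. By Brouwer's theorem, its image contains $\{|q|\le r'\}\times\{|b-v|\le r\}$. So the discs cover
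\[
\{|(x,z)|\le r',\ \rho=\varepsilon b\ \text{ with }|b-v|\le r,\ 0<\varepsilon<\varepsilon_0\}.
\]
This set contains a wedge with direction $v$, also when $v=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Clearly (1) implies (2). If (2) holds, the last assertion of Theorem \ref{main} gives $C_U^*=\{0\}$ for every $U$. A convex cone with trivial dual is the whole space, so (3) holds. If (3) holds, Proposition \ref{easy} gives $\wfa(u)=\emptyset$ for every germ $u$, and (1) follows from (B).
\end{proof}

\section{Examples}\label{s6}
Let $\Sigma$ be the set of covectors described in Theorem \ref{main}.

Consider first a rigid manifold $M=\{y=h(z)\}$. \emph{If $\xi\ne0$ and $\xi\cdot h$ has a plurisubharmonic minorant near $0$ that vanishes at $0$, then $\xi\in\Sigma$.} Indeed, let $z(\zeta)$ be the $z$-component of a small attached disc $A$ with $A(1)=0$. The sub-mean value inequality at $r\in(0,1)$ gives
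\[
\int_\T\frac{\xi\cdot h(z(\zeta)-z(r))}{|\zeta-r|^2}\,d\theta\ge0 .
\]
The integrand is uniformly bounded. Letting $r\to1$ and using \eqref{vel}, we get $\xi\cdot\dot A\ge0$.

\emph{The converse holds if the components of $h$ are homogeneous polynomials of the same degree.} In this case weighted dilations shrink any attached disc into any neighborhood of $0$, and they multiply its velocity by a positive number. So $\xi\in\Sigma$ is nonnegative on all velocities. Let $f$ be a holomorphic disc in $\C^m$ with $f(0)=0$, and let $g$ be as in \eqref{equi}. The attached discs with $z$-components $f\circ g^j$ have velocities tending to the mean of $h\circ f$. Thus the envelope of $\xi\cdot h$ vanishes at $0$, and by (C) it is the required minorant. Such an $M$ therefore has the holomorphic extension property at $0$ exactly when no $\xi\cdot h$, with $\xi\ne0$, has such a minorant.

The set $\Sigma$ need not be closed in $\cN^*\setminus\{0\}$. Let
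\[
M=\{y_1=(\re z)^2,\ y_2=(\re z)^3\}\subset\C^3 .
\]
If $\xi_1>0$, then $\xi\cdot h\ge0$ near $0$, so $\xi\in\Sigma$. The small discs with $z=\pm\lambda(1-\zeta)$ have velocities $(a\lambda^2,\pm b\lambda^3)$, with $a,b>0$, and they exclude every other $\xi$. Hence $\Sigma=\{\xi_1>0\}$. By Theorem \ref{wedge}, the directions in which all germs of $CR$ distributions extend are exactly the positive multiples of $(1,0)$.

\end{document}
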